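\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Test}{\mathcal{D}_\Omega}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Surjectivity of the wave operator on Bergman and Bloch spaces]{Surjectivity of the wave operator on Bergman\\ and Bloch spaces over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

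\begin{document}

\begin{abstract}
This paper characterizes when the generalized wave operator of a symmetric cone maps one weighted Bergman space of the associated tube domain onto another. This happens only if the operator is also injective, which for $p\ge2$ is then equivalent to the $L^p$-boundedness of the Bergman projection. The result answers questions of B\'ekoll\'e, Bonami, Garrig\'os, Ricci and Sehba, and it yields the exact number of derivatives needed to define the Bloch space. The underlying principle holds for all constant coefficient operators on tubes over arbitrary convex cones.
\end{abstract}

\maketitle

\section{Introduction}

For an irreducible symmetric cone $\Omega$ of rank $r\ge2$ in an $n$-dimensional Euclidean space $V$, let $\Delta$ be its determinant, let $T_\Omega=V+i\Omega$, and put $a:=n/r-1$. Given $\nu\in\R$ and $p\in[1,\infty)$, write $L^p_\nu=L^p(T_\Omega,\mu_\nu)$, where
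\[
 d\mu_\nu(x+iy)=\Delta(y)^{\nu-n/r}\,dx\,dy .
\]
The \emph{Bergman space} $A^p_\nu$ consists of the holomorphic functions in $L^p_\nu$, and it is nontrivial precisely if $\nu>a$. For $s\ge0$, let $A^\infty_s$ be the space of holomorphic $F$ with $\sup\Delta(y)^s|F(x+iy)|<\infty$. The \emph{generalized wave operator} $\Box=\Delta(-i\partial)$, which for a Lorentz cone is a multiple of the d'Alembertian, defines bounded maps
\begin{equation}\label{eq:maps}
 \Box^m:A^p_\nu\to A^p_{\nu+mp}
 \qquad\text{and}\qquad
 \Box^m:A^\infty_s\to A^\infty_{s+m},\qquad m\in\N .
\end{equation}

We ask for which parameters these maps are onto. The first one is always bijective for $p\le2$. For $p\ge2$, it was shown in \cite{BBGRS} that it is bijective for all $m$ exactly when the Bergman projection $P_\nu:L^2_\nu\to A^2_\nu$ is bounded on $L^p_\nu$, and that this is also equivalent to the bijectivity of
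\[
 \Phi:A^p_\nu\to(A^{p'}_\nu)^*,\qquad \Phi(F)(G)=\int_{T_\Omega}G\,\overline F\,d\mu_\nu .
\]
Further equivalent conditions can be found in \cite{CP}. Two exponents are relevant here:
\[
 p_\nu:=2+\frac{\nu+\min\{1,\nu\}}{a}
 \qquad\text{and}\qquad
 \tilde p_\nu:=2+\frac{\nu+1}{a}.
\]
By \cite{BBGR}, the projection $P_\nu$ is unbounded for $p\ge p_\nu$. For $r=2$ it is bounded for $2\le p<p_\nu$, as was deduced in \cite{BN} from the decoupling theorem \cite{BD}.

For $p>\tilde p_\nu$, the operator $\Box$ has a kernel in $A^p_\nu$. A solution of $\Box^mF=G$ can then be corrected by an element of the kernel, so the failure of bijectivity says nothing about solvability. Whether $\Box$ or $\Phi$ can be onto in this range was asked in \cite[Section~1]{BBGRS}. The general form of the question, named there as the main open problem besides the boundedness of $P_\nu$, asks for the smallest integer $\ell\ge 0$ such that, for all $m\in\N$ and all holomorphic $F$,
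\begin{equation}\label{eq:question}
 \inf_{\Box^{\ell+m}H=0}\big\|\Delta^\ell\,\Box^\ell(F+H)\big\|_{L^p_\nu}
 \lesssim\big\|\Delta^{\ell+m}\,\Box^{\ell+m}F\big\|_{L^p_\nu}.
\end{equation}
Here $H$ is holomorphic, $\Delta$ is evaluated at $\im z$, and $L^\infty_\nu:=L^\infty$. This $\ell$ is the number of derivatives needed to define the analytic Besov spaces and, for $p=\infty$, the Bloch space. The expected range for the estimate without the infimum is
\begin{equation}\label{eq:threshold}
 \ell+\frac\nu p>\max\Big\{\frac ap,\ a\Big(\frac12-\frac1p\Big),\ a\Big(1-\frac2p\Big)-\frac1p\Big\}.
\end{equation}
In \cite{BBGRS}, the first two terms of the maximum were shown to be necessary for \eqref{eq:question}. The necessity of the third term was left open, and so was the question whether \eqref{eq:question} implies the estimate without the infimum. For the Bloch space, this left all integers $\ell\in(a/2,a]$ undecided.

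Our main result shows that the kernel never helps.

\begin{theorem}\label{thm:main}
Let $\nu>a$ and $p\in[2,\infty)$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ has closed range for some $m\in\N$;
\item[(ii)] $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ is bijective for all $m\in\N$;
\item[(iii)] $\Phi:A^p_\nu\to(A^{p'}_\nu)^*$ is surjective;
\item[(iv)] $P_\nu$ is bounded on $L^p_\nu$.
\end{enumerate}
In particular, neither $\Box^m$ nor $\Phi$ is surjective if $p\ge p_\nu$.
\end{theorem}

\begin{theorem}\label{thm:bloch}
Let $s\ge0$ and $m\in\N$. The map $\Box^m:A^\infty_s\to A^\infty_{s+m}$ is bijective if $s>a$. If $s\le a$, its range is not closed, so it is not surjective.
\end{theorem}

Together, these theorems answer the questions on \eqref{eq:question}.

\begin{corollary}\label{cor:derivatives}
Let $p\in[1,\infty]$, $\nu\in\R$ and $\ell\in\N_0$.
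\begin{enumerate}
\item[(i)] For $2\le p<\infty$, the estimate \eqref{eq:question} holds for all $m$ if and only if $\nu+\ell p>a$ and $P_{\nu+\ell p}$ is bounded on $L^p_{\nu+\ell p}$.
\item[(ii)] Condition \eqref{eq:threshold} is necessary for \eqref{eq:question} to hold for all $m$. It is sufficient if $r=2$, or $p\le3$, or $p=\infty$.
\item[(iii)] For each integer $k>a$, there is a holomorphic $F$ with $\Delta^k\Box^kF\in L^\infty$ such that $\Delta^j\Box^j(F+H)\notin L^\infty$ for all integers $0\le j\le a$ and all holomorphic $H$ with $\Box^kH=0$.
\end{enumerate}
\end{corollary}

By part (i), the sufficiency of \eqref{eq:threshold} for $r\ge3$ and $3<p<\infty$ is equivalent to the conjecture of \cite{BBGR,BBGRS} that $P_\nu$ is bounded for $2\le p<p_\nu$. That conjecture is not treated in this paper.

We also decide injectivity at the exponent $p=\tilde p_\nu$, which is the one case not covered in \cite{BBGRS}.

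\begin{theorem}\label{thm:kernel}
Let $\nu>a$, $p\in[1,\infty)$ and $m\in\N$. Then $\Box^m$ is injective on $A^p_\nu$ if and only if $p\le\tilde p_\nu$.
\end{theorem}

The main idea comes from the classification of anisotropic Triebel--Lizorkin spaces by van Velthoven and Voigtlaender \cite[Section~5.4]{vVV}. They turn an equality of spaces into a norm estimate and test it on sums of modulated bumps $\chi(\delta x)\sum_kc_ke^{i\langle x,\xi_k\rangle}$. The frequencies are fixed first. The common radius $\delta$ is then taken so small that every bump lies in a prescribed open set. The dependence on $\delta$ cancels, and an average over random signs finishes the argument. We use the same test functions, with the bumps kept away from the characteristic set $\{\Delta=0\}$. Two new difficulties arise:
\begin{enumerate}
\item[1)] Surjectivity bounds only some unknown solution. Its part in the kernel must be removed at a cost independent of the number of bumps and of their distance to $\partial\Omega$.
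\item[2)] Random signs, which were used on cones in \cite{BBGR}, detect only the $\ell^2$-norm of the coefficients. They cannot produce the third term in \eqref{eq:threshold}.
\end{enumerate}
Both are resolved by keeping the coefficients arbitrary and placing the frequencies in a generic coset of a lattice. Such a coset misses the characteristic set, and a weighted average over translations by the dual lattice annihilates the kernel while preserving the bumps. The return from lattices to general functions is the classical periodization of de Leeuw \cite{dL}. Since symmetry of the cone plays no role, we obtain a result for all convex cones and all constant coefficient operators (Theorem~\ref{thm:necessary}).

Section~\ref{sec:background} collects background on tube domains. Sufficient conditions for injectivity and bijectivity are given in Section~\ref{sec:sufficient}. Section~\ref{sec:necessary} contains the necessary conditions, the proofs of the main results, and an application to bounded symmetric domains. Three standard lemmata are proven in the appendix.

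\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and $p'$ is the conjugate exponent of $p$. The symbol $\lesssim$ denotes an inequality up to a constant. The space $V$ is identified with $\R^n$ by an orthonormal basis, its inner product is extended bilinearly to $V+iV$, and $\Ball_\rho$ is the open ball of radius $\rho$ about $0$. We put $F_y(x)=F(x+iy)$ and $D=-i\partial$, and $\|\cdot\|_p$ is the norm of $L^p(V)$. The Fourier transform is normalized by $f(x)=\int\widehat f(\xi)e^{i\langle x,\xi\rangle}d\xi$.

If $\sigma(\xi)=\int e^{-i\langle x,\xi\rangle}d\tau(x)$ for a complex measure $\tau$, then $\sigma(D)f:=\tau*f$ and $\|\sigma\|_M:=|\tau|(V)$. This norm is submultiplicative and invariant under translations and dilations of $\sigma$, and $\|\sigma(D)f\|_p\le\|\sigma\|_M\|f\|_p$.

\section{Tube domains, Bergman spaces and the wave operator}\label{sec:background}

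This section introduces Bergman spaces over general cones and recalls what is needed about symmetric cones. Our references are \cite{FK,BBGRS}.

\subsection{Convex cones}\label{sec:convex}

In this subsection, $\Omega\subseteq V$ is any nonempty open convex cone containing no line, and
\[
 \Omega^*=\{\xi\in V:\langle y,\xi\rangle>0\text{ for all }y\in\overline\Omega\setminus\{0\}\}.
\]
Let $p,q\in[1,\infty]$. A continuous function $w:\Omega\to(0,\infty)$ is called \emph{$q$-admissible} if it is homogeneous of some real degree and belongs to $L^q(\Omega\cap\Ball_1)$. By homogeneity, $w(y)e^{-c|y|}$ then belongs to $L^q(\Omega)$ for every $c>0$. The space $A^{p,q}_w$ consists of all holomorphic $F$ on $T_\Omega$ with
\[
 \|F\|_{w}:=\big\|\,y\mapsto w(y)\|F_y\|_p\,\big\|_{L^q(\Omega)}<\infty .
\]
Let $\Test$ be the space of all functions $F(z)=\int g(\xi)e^{i\langle z,\xi\rangle}d\xi$ with $g\in C_c^\infty(\Omega^*)$. Integration by parts shows that for each $F\in\Test$ there is $c>0$ such that
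\begin{equation}\label{eq:decay}
 |F(x+iy)|\lesssim e^{-c|y|}(1+|x|)^{-n-1},\qquad x\in V,\ y\in\overline\Omega .
\end{equation}

\begin{lemma}\label{lem:density}
Let $w$ be $q$-admissible.
\begin{enumerate}
\item[(i)] $A^{p,q}_w$ is a Banach space containing $\Test$, and $F_y\in L^p(V)$ for all $F\in A^{p,q}_w$ and $y\in\Omega$.
\item[(ii)] If $p,q<\infty$, then $\Test$ is dense in $A^{p,q}_w$.
\item[(iii)] If $p=q=\infty$, then the closure of $\Test$ contains every $F\in A^{p,q}_w$ for which $w(y)F(x+iy)$ extends to a continuous function on $V+i\overline\Omega$ vanishing at infinity.
\end{enumerate}
\end{lemma}

\subsection{Symmetric cones}

Now let $\Omega$ be as in the introduction. Then $V$ is a Euclidean Jordan algebra with identity $e$, and $\Omega^*=\Omega$ for the trace inner product. We have $A^p_\nu=A^{p,p}_w$ with $w=\Delta^{(\nu-n/r)/p}$, which is $p$-admissible for $\nu>a$. Likewise, $A^\infty_s=A^{\infty,\infty}_w$ with the $\infty$-admissible weight $w=\Delta^s$.

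For $y\in\Omega$, one has $\Delta((x+iy)/i)=\Delta(y)\prod_{j=1}^r(1-i\lambda_j)$, where the real numbers $\lambda_j$ are the eigenvalues of $x$ relative to $y$. Hence
\[
 \LL(z):=\log\Delta\big((z+ie)/i\big)
\]
is holomorphic near $\overline{T_\Omega}$. On $\overline{T_\Omega}$, it satisfies
\begin{equation}\label{eq:log}
 |\im\LL|\le r\pi/2,\qquad \re\LL(x+iy)\ge\log\Delta(y+e)\ge0,\qquad \lim_{z\to\infty}\re\LL(z)=\infty .
\end{equation}
Put $E_\alpha:=e^{-\alpha\LL}$ for $\alpha\in\R$. Then $E_\alpha(ie)=2^{-r\alpha}$, and the Cayley identity \cite[Chapter~VII]{FK} gives
\begin{equation}\label{eq:cayley}
 \Box E_\alpha=b(\alpha)E_{\alpha+1},\qquad b(\alpha)=\prod_{j=0}^{r-1}\Big(\alpha-\frac{ja}{r-1}\Big).
\end{equation}
In particular, $b(a)=0$. The reproducing kernel of $A^2_\nu$ is $K_\nu(z,\zeta)=c_\nu\Delta((z-\overline\zeta)/i)^{-\nu-n/r}$. Thus $|K_\nu(ie,\cdot)|=c_\nu|E_{\nu+n/r}|$, and $\Box_z^mK_\nu$ is a nonzero multiple of $K_{\nu+m}$.

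The next two lemmata are proven in the appendix. The first one contains the boundedness of the maps \eqref{eq:maps}.

\begin{lemma}\label{lem:cauchy}
There are a ball $U\Subset T_\Omega$ centered at $ie$ and a group $\{g_z:z\in T_\Omega\}$ of affine automorphisms of $T_\Omega$ with $g_z(ie)=z$ such that the following holds for
\[
 \mathcal MF(z):=\int_U|F(g_z\eta)|\,d\eta .
\]
\begin{enumerate}
\item[(i)] $\Delta(\im z)^m|\Box^mF(z)|\lesssim\mathcal MF(z)$ for holomorphic $F$, with a constant depending only on $\Omega$ and $m$.
\item[(ii)] $\mathcal M$ is bounded on $L^p_\nu$ and for the norms $\|\Delta^s\cdot\|_{L^\infty}$.
\item[(iii)] $|\LL(g_z\eta)-\LL(z)|\lesssim1$ for $z\in T_\Omega$ and $\eta\in U$.
\end{enumerate}
Moreover, $F\mapsto F\circ g_z$ preserves $A^p_\nu$ and the kernel of $\Box^m$.
\end{lemma}

\begin{lemma}\label{lem:integral}
Let $\nu>a$. Then $\int_{T_\Omega}|E_{\nu+2a+1+t}|\,d\mu_\nu\lesssim1/t$ for $t\in(0,1]$.
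\end{lemma}

\subsection{Known results}

The following formulas are from \cite[Section~2]{BBGRS}. The letter $c$ stands for nonzero constants that do not depend on $p$ or on the functions involved.

\begin{lemma}[\cite{BBGRS}]\label{lem:reproducing}
Let $\nu>a$ and $p\in[1,\infty)$.
\begin{enumerate}
\item[(i)] $E_\alpha\in A^p_\nu$ if and only if $\alpha p>\nu+2a+1$.
\item[(ii)] If $p<\tilde p_\nu$ and $m\in\N$, then $F(z)=c\int K_\nu(z,\cdot)\,\Box^mF\,d\mu_{\nu+m}$ for $F\in A^p_\nu$.
\item[(iii)] If $p>1$ and $m$ is large enough, then $K_{\nu+m}(\cdot,z)\in A^{p'}_\nu$, and for $F\in A^p_\nu$ and $G\in A^p_{\nu+mp}$,
\[
 \Box^mF(z)=c\int K_{\nu+m}(z,\cdot)\,F\,d\mu_\nu,\qquad G(z)=\int K_{\nu+m}(z,\cdot)\,G\,d\mu_{\nu+m}.
\]
\item[(iv)] If $s>a$ and $k\in\N_0$, then $\int|K_{\nu+s}(z,\cdot)|\,d\mu_\nu=c\,\Delta(\im z)^{-s}$, and
\[
 F(z)=c\int K_{\nu+s}(z,\cdot)\,\Box^kF\,d\mu_{\nu+s+k},\qquad F\in A^\infty_s .
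\]
\end{enumerate}
\end{lemma}

Parts (i) and (ii) of the next theorem are proven in \cite[Section~3]{BBGRS}, and part (iii) combines \cite{BBGR} and \cite{BN}.

\begin{theorem}[\cite{BBGR,BBGRS,BN}]\label{thm:known}
Let $\nu>a$.
\begin{enumerate}
\item[(i)] If $1\le p\le2$, then $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ is bijective for all $m$.
\item[(ii)] If $2\le p<\infty$, then $P_\nu$ is bounded on $L^p_\nu$ if and only if the Hardy inequality
\begin{equation}\label{eq:hardy}
 \|F\|_{L^p_\nu}\lesssim\|\Box F\|_{L^p_{\nu+p}},\qquad F\in A^p_\nu,
\end{equation}
holds. In this case, $\Phi$ and all maps $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ are bijective.
\item[(iii)] $P_\nu$ is bounded on $L^p_\nu$ for $2\le p<2+\nu/a$ and unbounded for $p\ge p_\nu$. If $r=2$, it is bounded for $2\le p<p_\nu$.
\end{enumerate}
\end{theorem}

\section{Sufficient conditions for injectivity and bijectivity}\label{sec:sufficient}

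Throughout this section, $\Omega$ is a symmetric cone as in the introduction.

\subsection{The case $p<\infty$}

At $p=\tilde p_\nu$, the integral in Lemma~\ref{lem:reproducing}(ii) may diverge, but only logarithmically. We compensate for this with a slowly varying holomorphic cutoff. An analogous endpoint uniqueness theorem for $L^p$-functions with spectrum on a submanifold is given in \cite{AN}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $p<\tilde p_\nu$, injectivity follows from Lemma~\ref{lem:reproducing}(ii). For $p>\tilde p_\nu$, the function $E_a$ lies in $A^p_\nu$ and is annihilated by $\Box$. So let $p=\tilde p_\nu$, and let $F\in A^p_\nu$ satisfy $\Box^mF=0$. Fix $\alpha\in(0,1/2]$. The implicit constants below are independent of $\alpha$.

\medskip\noindent\textbf{Step 1.} \emph{(Commutator estimate.)}
For fixed $z\in T_\Omega$, the holomorphic function $G=F\cdot(E_\alpha-E_\alpha(z))$ satisfies $\Box^mG=\Box^m(FE_\alpha)$. By Lemma~\ref{lem:cauchy}(iii), we have $|E_\alpha-E_\alpha(z)|\lesssim\alpha|E_\alpha(z)|$ on $g_z(U)$. Applying Lemma~\ref{lem:cauchy}(i) to $G$ therefore gives
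\begin{equation}\label{eq:commutator}
 \Delta(\im z)^m\,|\Box^m(FE_\alpha)(z)|\lesssim\alpha\,|E_\alpha(z)|\,\mathcal MF(z).
\end{equation}

\noindent\textbf{Step 2.} \emph{(Passage to the limit.)}
By Lemma~\ref{lem:reproducing}(i), $E_\alpha\in L^u_\nu$ for all large finite $u$. H\"older's inequality thus shows that $FE_\alpha\in A^{p_1}_\nu$ for some $p_1\in[1,\tilde p_\nu)$, so Lemma~\ref{lem:reproducing}(ii) applies to $FE_\alpha$. Together with \eqref{eq:commutator} and Lemma~\ref{lem:cauchy}(ii), it yields
\[
 2^{-r\alpha}|F(ie)|\lesssim\alpha\int|E_{\nu+n/r+\alpha}|\,\mathcal MF\,d\mu_\nu
 \lesssim\alpha\,\|E_{\nu+n/r+\alpha}\|_{L^{p'}_\nu}\|F\|_{L^p_\nu}.
\]
Since $p=\tilde p_\nu$, we have $(\nu+n/r)p'=\nu+2a+1$ and $p'<2$. By Lemma~\ref{lem:integral} with $t=\alpha p'$, the right-hand side is $O(\alpha^{1/p})$. Letting $\alpha\to0$ gives $F(ie)=0$. The same argument applies to $F\circ g_z$ for every $z$, so $F=0$.
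\end{proof}

\subsection{The case $p=\infty$}

The following fact is implicit in \cite{BBGRS}. We include its short derivation.

\begin{proposition}\label{prop:sufficient}
If $s>a$, then $\Box^m:A^\infty_s\to A^\infty_{s+m}$ is bijective.
\end{proposition}

\begin{proof}
Fix $\nu>a$. Injectivity follows from Lemma~\ref{lem:reproducing}(iv) with $k=m$. Given $G\in A^\infty_{s+m}$, define $F(z)=\int K_{\nu+s}(z,\cdot)\,G\,d\mu_{\nu+s+m}$. The first identity in Lemma~\ref{lem:reproducing}(iv) shows that $F\in A^\infty_s$. Differentiating under the integral and using the second identity with $s+m$ in place of $s$ and $k=0$, we find that $\Box^mF$ is a nonzero constant times $G$.
\end{proof}

\section{Necessary conditions for surjectivity}\label{sec:necessary}

The main result of this section applies to arbitrary cones, and thus in particular to all homogeneous ones.

\begin{theorem}\label{thm:necessary}
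Let $\Omega$ be an open convex cone containing no line, let $p,q\in[1,\infty)$, and let $w_1,w_2$ be $q$-admissible. Let $Q$ be a nonzero polynomial such that $Q(D):A^{p,q}_{w_1}\to A^{p,q}_{w_2}$ is bounded. If this operator has closed range, then it is bijective.
\end{theorem}

\subsection{General notation}

Up to and including the proof of Theorem~\ref{thm:necessary}, the cone is as in Section~\ref{sec:convex} and $p,q\in[1,\infty]$. For $N\in\N$, an \emph{$N$-coset} is a set $\Lambda=\xi_0+N^{-1}\Z^n$ with $\xi_0\in V$. A \emph{$\Lambda$-polynomial} is a function
\[
 f(z)=\sum_{\lambda\in S}c_\lambda e^{i\langle z,\lambda\rangle},\qquad S\subseteq\Lambda\cap\Omega^*\text{ finite}.
\]
The modulus $|f_y|$ is $2\pi N\Z^n$-periodic, and $|f_y|\lesssim e^{-c|y|}$ on $\overline\Omega$ for some $c>0$. With $C_N=[-\pi N,\pi N]^n$ and a $q$-admissible weight $w$, define
\[
 [f]_{w}:=\big\|\,y\mapsto w(y)\|f_y\|_{L^p(C_N)}\,\big\|_{L^q(\Omega)}<\infty .
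\]
For $\chi\in\Test$ and $\delta>0$, the function $\chi(\delta\,\cdot)f$ belongs to $\Test$. It is a sum of modulated bumps, whose frequencies lie within $O(\delta)$ of $S$.

\subsection{Auxiliary results}

The first lemma computes the norms of these sums.

\begin{lemma}\label{lem:bumps}
Let $\Lambda$ be an $N$-coset and $f$ a $\Lambda$-polynomial. For $\chi\in\Test$ and any polynomial $Q$,
\[
 \lim_{\delta\to0}\,(2\pi N\delta)^{n/p}\,\big\|Q(D)\big(\chi(\delta\,\cdot)f\big)\big\|_w=\|\chi\|_p\,[Q(D)f]_w .
\]
\end{lemma}

\begin{proof}
First let $Q=1$. By the periodicity of $|f_y|$,
\[
 (2\pi N\delta)^{n/p}\,\|(\chi(\delta\,\cdot)f)_y\|_p=\|f_y\,R_{\delta,y}\|_{L^p(C_N)},
\]
where
\[
 R_{\delta,y}(x)=(2\pi N\delta)^{n/p}\,\big\|\big(\chi(\delta(x+iy)+2\pi N\delta k)\big)_{k\in\Z^n}\big\|_{\ell^p}.
\]
By \eqref{eq:decay}, $R_{\delta,y}(x)$ is bounded uniformly in $\delta\le1$, $x\in C_N$ and $y\in\overline\Omega$. For $p<\infty$, its $p$-th power is a Riemann sum, and for $p=\infty$ it is a supremum over a grid of vanishing mesh. Hence $R_{\delta,y}(x)\to\|\chi\|_p$ uniformly for $x\in C_N$ and $y$ in bounded subsets of $\overline\Omega$. Since $|f_y|\lesssim e^{-c|y|}$ and $w(y)e^{-c|y|/2}\in L^q(\Omega)$, the claim follows.

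For general $Q$, the Leibniz rule gives
\[
 Q(D)\big(\chi(\delta\,\cdot)f\big)=\sum_{\gamma\in\N_0^n}\frac{\delta^{|\gamma|}}{\gamma!}\,(D^\gamma\chi)(\delta\,\cdot)\,(\partial^\gamma Q)(D)f .
\]
Here $D^\gamma\chi\in\Test$, and $(\partial^\gamma Q)(D)f$ is a $\Lambda$-polynomial. By the case $Q=1$, only the term $\gamma=0$ contributes to the limit.
\end{proof}

The second lemma separates the bumps from a closed set. The point is that the bound depends neither on the number of frequencies nor on their distance to that set.

\begin{lemma}\label{lem:separation}
Let $Z\subseteq V$ be closed, let $\Lambda$ be an $N$-coset disjoint from $Z$, and let $S\subseteq\Lambda$ be finite. For every $\eps>0$, there is $\sigma\in C_c^\infty(V\setminus Z)$ with $\sigma=1$ near $S$ and $\|\sigma\|_M\le1+\eps$.
\end{lemma}

\begin{proof}
We start from the usual local units of the Fourier algebra, cf.\ \cite[Section~2.6]{Rudin}. Let $\phi\in C_c^\infty(\Ball_1)$ be a probability density, and put
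\[
 \beta=|\Ball_t|^{-1}\,\mathbf 1_{\Ball_t}*\mathbf 1_{\Ball_{t+2}}*\phi\in C_c^\infty(V).
\]
Then $\beta=1$ on $\Ball_1$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\|\beta\|_M\le(1+2/t)^{n/2}$. Fix $t$ so large that $\|\beta\|_M^2<1+\eps$, and let $\kappa$ be the Schwartz function with $\beta(\xi)=\int\kappa(x)e^{-i\langle x,\xi\rangle}dx$.

Write $\Lambda=\xi_0+N^{-1}\Z^n$. For $\rho>0$, Poisson summation gives
\[
 \tau_\rho(\xi):=\sum_{\lambda\in\Lambda}\beta\Big(\frac{\xi-\lambda}\rho\Big)
 =(2\pi N\rho)^n\sum_{k\in\Z^n}\kappa(2\pi N\rho k)\,e^{-2\pi iN\langle k,\xi-\xi_0\rangle}.
\]
Therefore
\[
 \|\tau_\rho\|_M=(2\pi N\rho)^n\sum_{k\in\Z^n}|\kappa(2\pi N\rho k)|\longrightarrow\|\kappa\|_1=\|\beta\|_M\qquad(\rho\to0).
\]
Choose $R$ with $S\subseteq\Ball_R$, and put $\sigma=\beta(\cdot/R)\,\tau_\rho$. For small $\rho$, we have $\|\sigma\|_M\le1+\eps$, and the summands of $\tau_\rho$ have disjoint supports, so that $\sigma=1$ near $S$. Finally, the compact set $Z\cap\supp\beta(\cdot/R)$ has positive distance from $\Lambda$. Thus $\supp\sigma\cap Z=\varnothing$ for small $\rho$.
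\end{proof}

The third lemma recovers a function in $\Test$ from its samples on arbitrary cosets.

\begin{lemma}\label{lem:periodization}
Let $F(z)=\int g(\xi)e^{i\langle z,\xi\rangle}d\xi$ belong to $\Test$. For each $N\in\N$, let $\Lambda_N$ be any $N$-coset, and put
\[
 F^{[N]}(z)=N^{-n}\sum_{\lambda\in\Lambda_N}g(\lambda)e^{i\langle z,\lambda\rangle}.
\]
Then $[F^{[N]}]_w\to\|F\|_w$ as $N\to\infty$.
\end{lemma}

\begin{proof}
If $\xi_N\in\Lambda_N$, then Poisson summation gives
\[
 F^{[N]}(z)=\sum_{k\in\Z^n}e^{-2\pi iN\langle k,\xi_N\rangle}F(z+2\pi Nk).
\]
Both $\|F^{[N]}_y\|_{L^p(C_N)}$ and $\|F_y\|_p$ thus differ from $\|F_y\|_{L^p(C_N)}$ by at most
\[
 \sum_{k\ne0}\|F_y\|_{L^p(C_N+2\pi Nk)}\lesssim e^{-c|y|}\sum_{k\ne0}N^{n/p}(N|k|)^{-n-1}\lesssim N^{-1}e^{-c|y|},
\]
where \eqref{eq:decay} was used. Multiplying by $w$ and taking the $L^q$-norm proves the claim.
\end{proof}

\subsection{From solvability to an a priori estimate}

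The next proposition is the core of the paper. It shows that no choice of solutions, linear or not, achieves a better constant than division by the symbol.

\begin{proposition}\label{prop:apriori}
Let $p,q\in[1,\infty]$, let $w_1,w_2$ be $q$-admissible, and let $Q$ be a nonzero polynomial. Suppose there is $C>0$ such that for every $F\in\Test$ some $\widetilde F\in A^{p,q}_{w_1}$ satisfies
\begin{equation}\label{eq:solvable}
 Q(D)\widetilde F=Q(D)F\qquad\text{and}\qquad\|\widetilde F\|_{w_1}\le C\,\|Q(D)F\|_{w_2}.
\end{equation}
Then
\begin{equation}\label{eq:apriori}
 \|F\|_{w_1}\le C\,\|Q(D)F\|_{w_2}\qquad\text{for all }F\in\Test,
\end{equation}
and $Q$ has no zeros in $\Omega^*$.
\end{proposition}

\begin{proof}
The set $Z=\{\xi\in V:Q(\xi)=0\}$ is closed and has measure zero. For each $N\in\N$, we can therefore pick $\xi_N\notin Z+N^{-1}\Z^n$. The coset $\Lambda_N=\xi_N+N^{-1}\Z^n$ is then disjoint from $Z$. Fix $\chi\in\Test\setminus\{0\}$.

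\medskip\noindent\textbf{Step 1.} \emph{(Estimate on a coset.)}
Let $f$ be a $\Lambda_N$-polynomial with frequency set $S$, let $\eps>0$, and take $\sigma$ from Lemma~\ref{lem:separation}. Only now do we choose $\delta>0$, so small that $\sigma=1$ on the frequency support of $F:=\chi(\delta\,\cdot)f$. Then $\sigma(D)F_y=F_y$ for all $y\in\Omega$.

Let $\widetilde F$ be as in \eqref{eq:solvable}, and put $H=F-\widetilde F$. For each $y\in\Omega$, the function $H_y\in L^p(V)$ satisfies $Q(D)H_y=0$. Since $\sigma/Q\in C_c^\infty(V)$, it follows that
\[
 \sigma(D)H_y=(\sigma/Q)(D)\,Q(D)H_y=0 .
\]
Hence $F_y=\sigma(D)\widetilde F_y$, and so $\|F_y\|_p\le(1+\eps)\|\widetilde F_y\|_p$ for all $y$. By \eqref{eq:solvable},
\[
 \|\chi(\delta\,\cdot)f\|_{w_1}\le(1+\eps)\,C\,\big\|Q(D)\big(\chi(\delta\,\cdot)f\big)\big\|_{w_2}
\]
for all sufficiently small $\delta$. Multiply both sides by $(2\pi N\delta)^{n/p}$, and let first $\delta\to0$ and then $\eps\to0$. Lemma~\ref{lem:bumps} gives
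\begin{equation}\label{eq:coset}
 [f]_{w_1}\le C\,[Q(D)f]_{w_2}.
\end{equation}

\noindent\textbf{Step 2.} \emph{(Estimate on $\Test$.)}
For $F\in\Test$, we have $Q(D)F\in\Test$ and $Q(D)F^{[N]}=(Q(D)F)^{[N]}$. Apply \eqref{eq:coset} to $f=F^{[N]}$ and let $N\to\infty$. By Lemma~\ref{lem:periodization}, this proves \eqref{eq:apriori}.

\medskip\noindent\textbf{Step 3.} \emph{(Zeros of $Q$.)}
Let $\lambda\in\Omega^*$ and $f(z)=e^{i\langle z,\lambda\rangle}$, which is a polynomial for the coset $\lambda+\Z^n$. Applying \eqref{eq:apriori} to $\chi(\delta\,\cdot)f$ and using Lemma~\ref{lem:bumps} gives $0<[f]_{w_1}\le C|Q(\lambda)|\,[f]_{w_2}$. Thus $Q(\lambda)\ne0$.
\end{proof}

\subsection{The case $p<\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
If the range is closed, then the open mapping theorem provides \eqref{eq:solvable}, so Proposition~\ref{prop:apriori} applies. Since $Q(D)$ is bounded and $\Test$ is dense, the estimate \eqref{eq:apriori} extends to all of $A^{p,q}_{w_1}$. Hence $Q(D)$ is injective. As $Q$ has no zeros in $\Omega^*$, we also have $Q(D)\Test=\Test$. The range is therefore dense in $A^{p,q}_{w_2}$ as well as closed.
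\end{proof}

From here on, $\Omega$ is again a symmetric cone as in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Theorem~\ref{thm:necessary} with $Q=\Delta^m$, the map $\Box^m$ is an isomorphism. Since $\Box^{m-1}:A^p_{\nu+p}\to A^p_{\nu+mp}$ is bounded,
\[
 \|F\|_{L^p_\nu}\lesssim\|\Box^mF\|_{L^p_{\nu+mp}}\lesssim\|\Box F\|_{L^p_{\nu+p}},\qquad F\in A^p_\nu .
\]
This is \eqref{eq:hardy}, so (iv) holds by Theorem~\ref{thm:known}(ii). The same theorem shows that (iv) implies (ii) and (iii). Clearly, (ii) implies (i).

It remains to deduce (i) from (iii). Take $m$ as in Lemma~\ref{lem:reproducing}(iii), and let $G\in A^p_{\nu+mp}$. Since $\Delta^mG\in L^p_\nu$, condition (iii) yields $F\in A^p_\nu$ with
\[
 \int h\,\overline F\,d\mu_\nu=\int h\,\overline G\,d\mu_{\nu+m}\qquad\text{for all }h\in A^{p'}_\nu .
\]
Choosing $h=K_{\nu+m}(\cdot,z)$ and taking conjugates gives $\Box^mF(z)=c\,G(z)$ with $c\neq0$. So $\Box^m$ is surjective, and (i) holds. The last assertion follows from Theorem~\ref{thm:known}(iii).
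\end{proof}

\subsection{The case $p=\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
The case $s>a$ is Proposition~\ref{prop:sufficient}. Let $0\le s\le a$, and suppose that the range is closed. By the open mapping theorem and Proposition~\ref{prop:apriori}, there is $C>0$ with
\begin{equation}\label{eq:hardyinfty}
 \|F\|_{A^\infty_s}\le C\,\|\Box^mF\|_{A^\infty_{s+m}}
\end{equation}
for all $F\in\Test$. By continuity, this also holds on the closure of $\Test$ in $A^\infty_s$.

Let $\alpha>a$. By \eqref{eq:log}, we have $\Delta(\im z)^s|E_\alpha(z)|\le|E_{\alpha-s}(z)|$, which tends to $0$ as $z\to\infty$. Thus $E_\alpha$ lies in that closure by Lemma~\ref{lem:density}(iii). Likewise, $\|E_{\alpha+m}\|_{A^\infty_{s+m}}\le1$. Inserting $E_\alpha$ in \eqref{eq:hardyinfty} and using \eqref{eq:cayley} gives
\[
 2^{-r\alpha}\le\|E_\alpha\|_{A^\infty_s}\le C\,|b(\alpha)\,b(\alpha+1)\cdots b(\alpha+m-1)| .
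\]
The right-hand side tends to $0$ as $\alpha\downarrow a$, which is a contradiction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:derivatives}}

Since $T_\Omega$ is convex, every power of $\Box$ is surjective on the space of all holomorphic functions on $T_\Omega$; cf.\ \cite[Section~4]{BBGRS}. Put $X_k=A^p_{\nu+kp}$ if $p<\infty$ and $X_k=A^\infty_k$ if $p=\infty$. Every $G\in X_{\ell+m}$ is then of the form $\Box^{\ell+m}F$. As $H$ ranges over the kernel of $\Box^{\ell+m}$, the function $\Box^\ell(F+H)$ ranges over all holomorphic solutions $F'$ of $\Box^mF'=G$. By the open mapping theorem, \eqref{eq:question} is therefore equivalent to the surjectivity of $\Box^m:X_\ell\to X_{\ell+m}$.

Let $p<\infty$. Since $X_{\ell+m}\ne\{0\}$ for large $m$, surjectivity for all $m$ forces $X_\ell\ne\{0\}$, that is, $\nu':=\nu+\ell p>a$. Part (i) now follows from Theorem~\ref{thm:main}.

Condition \eqref{eq:threshold} says precisely that $\nu'>a$ and $p<p_{\nu'}$, and $\nu'>a$ implies $3<2+\nu'/a<p_{\nu'}$. So part (ii) follows from part (i) and Theorem~\ref{thm:known} if $p<\infty$. If $p=\infty$, then \eqref{eq:threshold} reads $\ell>a$, and Theorem~\ref{thm:bloch} applies.

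For part (iii), let $j_0=\lfloor a\rfloor$. By Theorem~\ref{thm:bloch}, some $G\in A^\infty_k$ is not in $\Box^{k-j_0}A^\infty_{j_0}$. Choose a holomorphic $F$ with $\Box^kF=G$. If $\Box^j(F+H)\in A^\infty_j$ for some $j\le j_0$ and some $H$ with $\Box^kH=0$, then $\Box^{j_0}(F+H)\in A^\infty_{j_0}$. This function is mapped to $G$ by $\Box^{k-j_0}$, which is impossible. \qed

\subsection{Bounded symmetric domains}

The obstruction persists on the bounded realization $\DD$ of $T_\Omega$, where $\Box$ has a kernel for all parameters. Recall from \cite[Chapter~X]{FK} that $\mathcal C(\zeta)=i(e+\zeta)(e-\zeta)^{-1}$ maps $\DD$ onto $T_\Omega$. Define $A^p_\nu(\DD)$ and $A^\infty_s(\DD)$ as before, with $\Delta(y)$ replaced by
\[
 h(\zeta)=|\Delta(e-\zeta)|^2\,\Delta(\im\mathcal C(\zeta)).
\]
The following blow-up argument is in the spirit of the transfer principle of \cite{BB}.

\begin{corollary}
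Let $m\in\N$. If $\nu>a$ and $p_\nu\le p<\infty$, then there is $G\in A^p_{\nu+mp}(\DD)$ for which $\Box^mF=G$ has no solution $F\in A^p_\nu(\DD)$. If $0\le s\le a$, the same is true for $A^\infty_{s+m}(\DD)$ and $A^\infty_s(\DD)$.
\end{corollary}

\begin{proof}
In the first case, put $s=(\nu-n/r)/p$. In the second, put $p=\infty$. In both cases, $s+m\ge0$. Suppose that the equation is always solvable. The open mapping theorem, applied with the graph norm of $\Box^m$, gives solutions with $\|h^sF\|_{L^p(\DD)}\le C\|h^{s+m}G\|_{L^p(\DD)}$.

For $\eps>0$, we have $\mathcal C(e+i\eps z)=-2\eps^{-1}z^{-1}-ie$. Recall that $z\mapsto-z^{-1}$ is an automorphism of $T_\Omega$ and that $|\Delta(z)|^2\Delta(\im(-z^{-1}))=\Delta(\im z)$. Hence the domains
\[
 U_\eps:=\{z:e+i\eps z\in\DD\}=\{z\in T_\Omega:\im(-z^{-1})-\tfrac\eps2e\in\Omega\}
\]
increase to $T_\Omega$ as $\eps\downarrow0$, and
\[
 h_\eps(z):=(2\eps)^{-r}h(e+i\eps z)=|\Delta(z)|^2\,\Delta\big(\im(-z^{-1})-\tfrac\eps2e\big)
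\]
increases to $\Delta(\im z)$, locally uniformly.

Let $G$ be holomorphic on $T_\Omega$ with $\Delta^{s+m}G\in L^p(T_\Omega)$. Since $\Box^m$ has constant coefficients and is homogeneous of degree $rm$, rescaling gives holomorphic $F^\eps$ on $U_\eps$ with $\Box^mF^\eps=G$ and
\[
 \|h_\eps^sF^\eps\|_{L^p(U_\eps)}\le2^{rm}C\,\|h_\eps^{s+m}G\|_{L^p(U_\eps)}\le2^{rm}C\,\|\Delta^{s+m}G\|_{L^p(T_\Omega)} .
\]
By Montel's theorem and Fatou's lemma, a subsequence converges locally uniformly to a solution $F$ on $T_\Omega$ with $\Delta^sF\in L^p(T_\Omega)$. This contradicts Theorem~\ref{thm:main} or Theorem~\ref{thm:bloch}.
\end{proof}

\appendix

\section{Postponed proofs}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
(i) The inclusion of $\Test$ follows from \eqref{eq:decay}. The mean value property and the inequalities of Minkowski and H\"older give
\[
 \|F_y\|_p+\|F_y\|_\infty\lesssim\|F\|_w,
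\]
locally uniformly in $y\in\Omega$. This implies the other claims.

(ii) and (iii). Let $F\in A^{p,q}_w$. Applying the last estimate to $F(t\,\cdot)$ and using the homogeneity of $w$, we see that $\|F_{ty}\|_\infty$ grows at most polynomially as $t\to\infty$. By the Cauchy--Riemann equations, the distribution $u=e^{\langle y,\cdot\rangle}\widehat{F_y}$ does not depend on $y$.

If $\xi_1\notin\overline{\Omega^*}$, choose $y\in\Omega$ with $\langle y,\xi_1\rangle<0$. For a test function $\phi$ supported near $\xi_1$, each Schwartz seminorm of $e^{t\langle y,\cdot\rangle}\phi$ decays exponentially in $t$. Hence
\[
 u(\phi)=\widehat{F_{ty}}\big(e^{t\langle y,\cdot\rangle}\phi\big)\longrightarrow0\qquad(t\to\infty),
\]
which shows that $\supp u\subseteq\overline{\Omega^*}$.

Take $\beta\in C_c^\infty(V)$ and $\chi\in\Test$ with $\beta(0)=\chi(0)=1$, and define $F^R$ by $F^R_y=\beta(D/R)F_y$. Then $F^R$ is the Fourier--Laplace transform of a distribution with compact support in $\overline{\Omega^*}$. Since $\overline{\Omega^*}+\Omega^*\subseteq\Omega^*$, it follows that $\chi(\eps\,\cdot)F^R\in\Test$. Finally, $F^R\to F$ as $R\to\infty$, and $\chi(\eps\,\cdot)F^R\to F^R$ as $\eps\to0$, both in $A^{p,q}_w$. In case (ii), this follows from dominated convergence. In case (iii), it follows because $wF$ and $wF^R$ are uniformly continuous and vanish at infinity, while $\chi(\eps\,\cdot)\to1$ boundedly and locally uniformly on $V+i\overline\Omega$.
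\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
Let $\mathcal T$ be the triangular group of $\Omega$, which acts simply transitively on $\Omega$; see \cite[Chapter~VI]{FK}. The affine group $V\rtimes\mathcal T$ acts simply transitively on $T_\Omega$. Let $g_z$ be its element that maps $ie$ to $z$, and let $U\Subset T_\Omega$ be any ball centered at $ie$. We have
\[
 \Box^m(F\circ g_z)=\Delta(\im z)^m\,(\Box^mF)\circ g_z,
\]
so (i) is Cauchy's estimate on $U$.

The function $\Delta(\im z)$ is a character of the group, and $\mu_\nu$ is a positive character times a left Haar measure. This gives the final assertion. It also shows that the right translations $F\mapsto(z\mapsto F(g_z\eta))$, $\eta\in U$, are uniformly bounded for the norms in (ii). So (ii) follows from Minkowski's inequality.

Lastly, $\LL\circ g_z$ is holomorphic on $T_\Omega$, and its imaginary part is bounded by $r\pi/2$. Its gradient is therefore bounded on $U$ uniformly in $z$, which gives (iii).
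\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
We use the integral formulas of \cite[Chapter~VII]{FK}. Put $\alpha=\nu+2a+1+t$ and $\gamma=\alpha-n/r=\nu+a+t$. A change of variables gives
\[
 \int_V|E_\alpha(x+iy)|\,dx=\Delta(y+e)^{-\gamma}\int_V|E_\alpha(x)|\,dx .
\]
The last integral is finite for $\alpha>2a+1$ and nonincreasing in $\alpha$, hence bounded uniformly in $t$. Moreover,
\[
 \int_\Omega\Delta(y+e)^{-\gamma}\Delta(y)^{\nu-n/r}\,dy=\frac{\Gamma_\Omega(\nu)\,\Gamma_\Omega(a+t)}{\Gamma_\Omega(\nu+a+t)},
\]
where $\Gamma_\Omega(u)$ is a constant multiple of $\prod_{j=0}^{r-1}\Gamma\big(u-\frac{ja}{r-1}\big)$. Only the factor with $j=r-1$ is singular at $u=a$, and its pole is simple.
\end{proof}

\end{document}
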